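\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Z-estimation for case-cohort studies\\ with more covariates than events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical theory for case-cohort studies holds the number $d$ of covariates fixed, although the design is meant for studies with a small number $m$ of failures. We determine how large $d$ can be when the coefficients are not sparse and the covariates, possibly time-dependent, have an unknown sub-Gaussian distribution. In the Cox model, the minimax error for a log hazard ratio lies, up to constant factors, between two fixed powers of $m^{-1/\log(2+d/m)}$. Consistent estimation is therefore possible exactly when $d\le m^{1+o(1)}$, which allows far more covariates than subjects on whom they are measured. The root-$m$ rate is lost at a bounded ratio $d/m$. For $d\le\kappa m$ we obtain a root-$m$ consistent, asymptotically normal estimator and confidence intervals, while for $d\ge\kappa' m$ no estimator is uniformly root-$m$ consistent. The estimator can be computed in polynomial time and comes from a general theorem on Z-estimation. The results also hold for full cohorts and for the additive hazards model.
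\end{abstract}

\section{Introduction}

The case-cohort design of \citet{prentice} makes it affordable to study a rare disease in a large cohort, because covariates are measured only on the failures and on a random subcohort. Estimators for the Cox model under this design were developed by \citet{sp}, \citet{kl} and \citet{kulich04}, and for the additive hazards model by \citet{kulich00}. \citet{nw} treated these estimators as Z-estimators with bundled parameters, and used empirical processes to prove asymptotic normality with time-dependent covariates and non-predictable weights. In all of this work the number $d$ of covariates is fixed.

The information in such a study is governed by the number $m$ of failures, and a stored specimen can yield a number of measurements comparable to $m$ or larger. Practitioners have long asked how many covariates can be adjusted for. The usual answer, one per ten events, rests on simulation \citep{peduzzi}. Theory gives three kinds of partial answer. First, large $d$ can be handled if the coefficients are sparse \citep{bfj,xnl}. Second, without sparsity the root of an estimating equation typically loses its centered normal limit when $d^2$ reaches the sample size $n$ \citep{portnoy,lsmdw}, and bias correction extends the range. It reaches $d\ll n^{2/3}$ for Z-estimators \citep{lsmdw}, any power of $n$ below one for sufficiently smooth functionals in parametric models \citep{kolt}, and $d\log^2 n=o(n)$ for linear projection parameters \citep{ck}. Third, when $d$ is proportional to $n$, there are precise descriptions of logistic and Cox regression with Gaussian covariates \citep{sc,coolen,yzz}. \citet{clm} obtain root-$n$ estimators in generalized linear models for Gaussian covariates or linear images of independent coordinates, with a known covariance matrix if $d>n$.

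We answer the question without sparsity and without a model for the covariates. We assume that they are sub-Gaussian with a well-conditioned covariance matrix, and that the coefficient vector has bounded length. Theorem \ref{main} shows that the minimax root mean squared error $\mathcal R$ for one coefficient of the Cox model satisfies
\begin{equation}\label{rate}
c\,m^{-C/\log(2+d/m)}\ \le\ \mathcal R\ \le\ C\,m^{-c/\log(2+d/m)}
\end{equation}
for every $d$. A hazard ratio can thus be estimated at a polynomial rate however small the fixed number of events per variable is. It can be estimated consistently if and only if $d\le m^{1+o(1)}$. A sufficiently large fixed number of events per variable gives the rate $m^{-1/2}$, a normal limit and confidence intervals, whereas a sufficiently small one rules that rate out.

The closest earlier results concern explained variance. \citet{kv} estimated it from fewer observations than covariates by combining polynomial approximation with U-statistics, in linear regression and in logistic regression with Gaussian covariates. The form of our upper bound is theirs. \citet{vg} showed that it cannot be estimated consistently when the covariance is unknown and $d\ge n^{1+\epsilon}$. In those problems the target is determined by first and second moments. A Cox coefficient depends on the whole covariate distribution, through an implicit nonlinear equation. Our main technical result, Lemma \ref{kernel}, bounds the von Mises derivatives of this implicit functional up to orders that grow with the sample size.

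Section 2 contains the general theory. Section 3 applies it to the Cox and additive hazards models under case-cohort sampling and proves the lower bound. Section 4 discusses what remains open, and the Appendix proves the theorems of Section 2.

\section{Z-estimation with a growing number of parameters}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, and let $\psi(x,\theta)\in\R^d$ be an estimating function for $\theta\in\R^d$. Write $\Psi(\theta)=P\psi(\cdot,\theta)$, and let $\dot\Psi$ be its derivative. Everything may depend on $n$ except a constant $L\ge1$. The letters $c,C$ denote positive constants that depend only on $L$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_q$ for the $L_q$ norm. A prime denotes transposition without conjugation. A random vector $\xi$ is \emph{$L$-sub-Gaussian} if $\|v'\xi\|_q\le L\sqrt q\,|v|$ for all $q\ge2$ and all complex $v$. If $\xi$ is real, it suffices to check real $v$. We assume the following.

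\medskip\noindent
(i) (Index structure.) There are random vectors $U,V\in\R^d$, a random variable $S$ and a random entire function $g$, real on $\R$, all jointly distributed with $X$, such that
\[
\psi(X,\theta)=E\{U g(V'\theta)\mid X\},\qquad |g(z)|\le e^{S+L|z|}\quad(z\in\C),
\]
and $U$, $V$ and $S$ are $L$-sub-Gaussian.

\medskip\noindent
(ii) (Monotonicity.) $\Psi(\theta_0)=0$, $|\theta_0|\le L$, and $-v'\dot\Psi(\theta)v\ge|v|^2/L$ for all $v,\theta\in\R^d$ with $|\theta-\theta_0|\le|\theta_0|$.

\medskip
The conditional expectation in (i) allows $\psi$ to be a sum or an integral of single-index terms.

Our plan is to approximate $\theta_0$ by a polynomial in $\Psi$ and to estimate the polynomial without bias. The ridge equation $(1-t)u=t\Psi(u)$ has a solution that moves from $0$ to $\theta_0$ as $t$ moves from $0$ to $1$. Its Taylor series need not converge at $t=1$, so we substitute
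\[
t=\phi(z)=\log(1-\alpha z)/\log(1-\alpha)
\]
with a constant $\alpha\in(0,1)$. For an entire map $F:\C^d\to\C^d$, the equation
\begin{equation}\label{series}
u=\phi(z)\{u+F(u)\}
\end{equation}
has a unique formal solution $u=\sum_{k\ge1}u_k(F)z^k$. By induction, $u_k(F)$ is a polynomial of degree at most $k$ in finitely many Taylor coefficients of $F$ at $0$. Put $\Theta_K(F)=\sum_{k=1}^Ku_k(F)$.

Divide the sample into $K$ folds of size $\ell=\lfloor n/K\rfloor$, discarding any remainder. Let $F_k$ be the average of the functions $\psi(X_i,\cdot)$ over fold $k$. The estimator is
\begin{equation}\label{est}
\hat\theta_K=\frac1{K!}\sum_{\emptyset\ne Q\subset\{1,\dots,K\}}(-1)^{K-|Q|}\,|Q|^K\,
\Theta_K\Big(\frac1{|Q|}\sum_{k\in Q}F_k\Big).
\end{equation}
By the polarization identity, this is the \emph{polar form} of $\Theta_K$: the unique symmetric function of $(F_1,\dots,F_K)$ that is affine in each argument and equals $\Theta_K(F)$ when all arguments equal $F$ \citep{ramshaw}. In particular $E\hat\theta_K=\Theta_K(\Psi)$. Throughout we put
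\[
D=\max(d,n^{1/2}).
\]

\begin{thm}[Bias and variance]\label{risk}
There are constants $\alpha\in(0,1)$, $\rho>1$, $C$ and $n_0$, depending only on $L$, with the following property. If (i) and (ii) hold, $n\ge n_0$ and $1\le K\le(\log n)^2$, then for every $d$ and every unit vector $a\in\R^d$,
\[
|E\,a'(\hat\theta_K-\theta_0)|\le C\rho^{-K},\qquad
\Var(a'\hat\theta_K)\le\frac Cn\sum_{j=1}^K\Big(\frac{CD}n\Big)^{j-1}.
\]
\end{thm}

\begin{cor}[Rate of convergence]\label{cor}
Under (i) and (ii), for $n\ge n_0$ and every $d$ there is $K\le C\log n$, depending only on $(n,d,L)$, such that $\|a'(\hat\theta_K-\theta_0)\|_2\le Cn^{-c/\log(2+d/n)}$ for all unit vectors $a$.
\end{cor}

\begin{proof}
Choose $C_1\ge1$ with $CD/n\le(2+d/n)^{C_1}$, and let $K=1+\lfloor\log n/\{2C_1\log(2+d/n)\}\rfloor$. The variance is at most $Cn^{-1/2}$, and the bias has the stated order.
\end{proof}

\begin{thm}[Asymptotic normality]\label{clt}
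There is $\kappa>0$, depending only on $L$, with the following property. Suppose that (i) and (ii) hold, $d\le\kappa n$ and $K=\lceil\log n/\log\rho\rceil$. Then $\|a'(\hat\theta_K-\theta_0)\|_2\le Cn^{-1/2}$ for all unit vectors $a$ and all large $n$. Let $A=-\dot\Psi(\theta_0)$. Along any sequence of such problems with $n\to\infty$ and $\liminf P\{a'A^{-1}\psi(\cdot,\theta_0)\}^2>0$,
\[
a'(\hat\theta_K-\theta_0)\big/\{\Var(a'\hat\theta_K)\}^{1/2}\ \to_d\ N(0,1).
\]
\end{thm}

\noindent{\sc Remark:} No Donsker condition and no consistent preliminary estimator is required. If $\psi$ is a finite sum of terms $Ue^{V'\theta}$ or $UV'\theta$, then $\Theta_K$ is computed by iterating \eqref{series} $K$ times on power series truncated at degree $K$. Since $2^K\le n^C$ for the above choices of $K$, the estimator can be computed in polynomial time.

The ingredients of \eqref{est} are classical. Continuing a power series by a change of variable is the interpolation method described by \citet{barvinok}. Removing bias with U-statistics of high order follows \citet{robins} and \citet{kv}; see also \citet{ck}. The weights in \eqref{est} are those of the generalized jackknife of \citet{sgo}. What is new is the variance bound, in which each additional order costs a factor $CD/n$ with $C$ free of the order, and the resulting limit theorem.

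\section{Case-cohort studies}

Consider a cohort of $N$ i.i.d.\ subjects followed over the time interval $[0,1]$. The complete data on a subject consist of the follow-up time $Y\le1$, the failure indicator $\Delta$ and a predictable covariate process $Z(t)\in\R^d$, $t\le Y$. The counting process $\Delta1(Y\le t)$ has intensity $1(Y\ge t)\,p\lambda(t)$, where
\[
\lambda(t)=\lambda_0(t)e^{\theta_0'Z(t)}\quad\text{(Cox model)}\qquad\text{or}\qquad
\lambda(t)=\lambda_0(t)+\theta_0'Z(t)\quad\text{(additive model)}.
\]
The function $\lambda_0\ge0$ is unknown. The known factor $p\in(0,1]$ sets the order of the failure probability, and it may tend to zero. Thus $m=Np$ is the order of the expected number of failures. All limits are taken as $m\to\infty$, along arbitrary sequences of models that satisfy the following assumptions with a fixed $L$.

\medskip
{\sc Assumption} (A): $|\theta_0|\le L$. For each $t$, the vector $1(Y\ge t)Z(t)$ is $L$-sub-Gaussian and $\Var\{Z(t)\mid Y\ge t\}\ge I/L$.

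\smallskip
{\sc Assumption} (B): $P(Y=1)\ge1/L$ and $1/L\le\int_0^1\lambda_0(t)\,dt\le L$.

\smallskip
{\sc Assumption} (C): Each subject has observed nonnegative weights $\Omega$ and $W(t)$, and subjects together with their weights are i.i.d. Both weights have conditional mean one given the complete data. Both $\Delta\Omega$ and $W$ vanish if the covariates are not measured. Finally, $\Omega\le L$, and $\bar W=\sup_tW(t)$ satisfies $\bar W\le L/p$ and $E\bar W\le L$.

\medskip
The use of two weights, which need not be predictable, follows \citet{nw}. In the \emph{classical design}, covariates are measured on all failures and on a subcohort with independent Bernoulli$(p)$ indicators $R$. It satisfies (C) with $\Omega=1$ and $W=\Delta+(1-\Delta)R/p$, and $p=1$ gives a full cohort study. Stratified Bernoulli sampling with probabilities at least $p/L$ is also covered.

For two subjects write $Z_{ij}(t)=Z_i(t)-Z_j(t)$ and $1_{ij}(t)=1(Y_i\ge t,\,Y_j\ge t)$.

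\subsection{Case-cohort study: the Cox model}

The usual estimating function contains the weighted mean of the covariates over a risk set. This is a nuisance parameter bundled with $\theta$, and it is not an entire function of $\theta$. We eliminate it by comparing subjects in pairs, in the manner of the Mantel--Haenszel estimator. Put
\[
\psi_{ij}(\theta)=p^{-1}\Delta_i\Omega_iW_j(Y_i)1_{ij}(Y_i)\,Z_{ij}(Y_i)\exp\{-\theta'Z_{ij}(Y_i)/2\}.
\]
Divide the cohort into $n=\lfloor N/b\rfloor$ blocks of $b=\lceil2/p\rceil$ subjects. Then $2\le pb\le3$, and $m/4\le n\le m/2$ for large $m$. We regard a block as one observation $X$ and define
\begin{equation}\label{block}
\psi(X,\theta)=\frac1{b(b-1)}\sum_{i\ne j}\psi_{ij}(\theta),
\end{equation}
where the sum is over ordered pairs in the block.

\begin{prop}\label{verify}
In the Cox model under (A)--(C), the function \eqref{block} satisfies (i) and (ii) with a constant that depends only on $L$. Moreover $E\{v'\psi(X,\theta_0)\}^2\ge c$ for all unit vectors $v\in\R^d$.
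\end{prop}

\begin{proof}
We begin with (ii). Integrating out the weights and using the intensity gives
\[
\Psi(\theta)=\int_0^1E\big[1_{12}\,Z_{12}\,e^{\theta_0'Z_1-\theta'Z_{12}/2}\big]\lambda_0\,dt .
\]
At $\theta=\theta_0$ the exponent is $\theta_0'(Z_1+Z_2)/2$. It is symmetric in the two subjects while $Z_{12}$ is antisymmetric, so $\Psi(\theta_0)=0$. Let $|\theta|\le2L$, $f=1_{12}(v'Z_{12})^2$ and $\zeta=\theta_0'Z_1-\theta'Z_{12}/2$. By (A) and (B), $Ef\ge2/L^3$ and $E(fe^{-\zeta})\le C$. The Cauchy--Schwarz inequality gives $E(fe^\zeta)\ge(Ef)^2/E(fe^{-\zeta})\ge c$. Hence $-v'\dot\Psi(\theta)v=\frac12\int E(fe^\zeta)\lambda_0\,dt\ge c$.

For (i), give the pair $(i,j)$ the mass
\[
\nu_{ij}=\Delta_i\Omega_iW_j(Y_i)1_{ij}(Y_i)/\{pb(b-1)\},
\]
and let $\nu$ be the total mass. Given the block, select $(i,j)$ with probability $\nu_{ij}/(1+\nu)$, and put
\[
U=Z_{ij}(Y_i),\qquad V=-U/2,\qquad g(z)=(1+\nu)e^z .
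\]
If no pair is selected, put $U=V=0$ and $g=0$. The representation in (i) then holds with $S=\log(1+\nu)$. For $q\ge2$,
\[
E|v'U|^q\le\sum_{i\ne j}E\,\nu_{ij}|v'Z_{ij}(Y_i)|^q
=\int_0^1E\big[1_{12}|v'Z_{12}|^qe^{\theta_0'Z_1}\big]\lambda_0\,dt\le(C\sqrt q)^q,
\]
so $U$ and $V$ are $C$-sub-Gaussian. Next, $\nu\le2L\xi_1\xi_2$ with $\xi_1=\sum_i\Delta_i/(pb)$ and $\xi_2=\sum_j\bar W_j/b$. Each $\xi_k$ is a sum of independent terms in $[0,L]$. Its mean is at most $C$, by (C) and because $E\Delta\le Cp$. Therefore $Ee^{\xi_k}\le C$. Since $S\le\log(2L)+\xi_1^{1/2}+\xi_2^{1/2}$, the variable $S$ is $C$-sub-Gaussian.

For the last claim, the conditional mean of $v'\psi(X,\theta_0)$ given the complete data is $(pb)^{-1}\sum_i\Delta_iH_i(Y_i)$, where
\[
H_i(t)=\frac1{b-1}\sum_{j\ne i}1_{ij}(t)\,v'Z_{ij}(t)\,e^{-\theta_0'Z_{ij}(t)/2}.
\]
These processes are predictable, because the weights have been removed. By antisymmetry $\sum_iH_ie^{\theta_0'Z_i}=0$. The conditional mean is therefore a sum of orthogonal martingale integrals, with second moment $(pb)^{-1}\int E(H_1^2e^{\theta_0'Z_1})\lambda_0\,dt$. Let
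\[
s(t)=E\{1(Y\ge t)e^{\theta_0'Z(t)/2}\},\qquad
\eta(t)=E\{1(Y\ge t)Z(t)e^{\theta_0'Z(t)/2}\}/s(t).
\]
The Cauchy--Schwarz argument above gives $s\ge c$. Applying Jensen's inequality twice, the second time conditionally on subject 1, we get
\[
E\{v'\psi(X,\theta_0)\}^2\ge\frac13\int_0^1s^2\,E\big[1(Y\ge t)\{v'(Z-\eta)\}^2\big]\lambda_0\,dt\ge c. \qedhere
\]
\end{proof}

\begin{prop}\label{upper}
In the Cox model under (A)--(C), let $\hat\theta_K$ be computed from \eqref{block}, let $a$ be a unit vector, and let $m$ be large.
\begin{enumerate}
\item[(a)] For every $d$, the choice of $K$ in Corollary \ref{cor} gives $\|a'(\hat\theta_K-\theta_0)\|_2\le Cm^{-c/\log(2+d/m)}$.
\item[(b)] There is $\kappa>0$, depending only on $L$, such that for $d\le\kappa m$ the choice of $K$ in Theorem \ref{clt} gives $\|a'(\hat\theta_K-\theta_0)\|_2\le Cm^{-1/2}$ and $a'(\hat\theta_K-\theta_0)/\{\Var(a'\hat\theta_K)\}^{1/2}\to_dN(0,1)$.
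\item[(c)] Fix $k\ge2$ and let $d\le\kappa m/(2k)$. Compute the estimate of $a'\theta_0$ in (b) on each of $k$ disjoint groups of $\lfloor N/k\rfloor$ subjects. The Student interval with $k-1$ degrees of freedom based on these $k$ values has asymptotically exact coverage and length $O_p(m^{-1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{verify}, Corollary \ref{cor} and Theorem \ref{clt}, since $m/4\le n\le m/2$ and $|(A^{-1})'a|\ge1/\|A\|\ge c$. In (c), the $k$ estimates are i.i.d.\ and asymptotically normal about $a'\theta_0$, and their common scale cancels from the Student statistic.
\end{proof}

We next show that the form of the bound in (a) cannot be improved. We compare two priors, as in \citet{lns} and \citet{vg}. The priors are chosen so that the likelihood ratio of the two mixtures can be computed exactly.

\begin{prop}\label{lower}
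There are absolute constants $L_0$, $C_0\ge2$ and $m_0$ with the following property. Consider the classical design with $m\ge m_0$ and $d\ge C_0m$. For every estimator $\tilde\theta_1$ of the first coefficient $\theta_{01}$, there is a Cox model with time-independent covariates, satisfying (A) and (B) with $L=L_0$, under which
\[
P\big\{|\tilde\theta_1-\theta_{01}|\ge\tfrac1{66}\,m^{-28/\log(d/m)}\big\}\ge\tfrac14 .
\]
\end{prop}

\begin{proof}
In this proof put
\[
n=\lceil4m\rceil,\qquad q=\lfloor d/2\rfloor-1,\qquad K=\lceil8\log m/\log(d/m)\rceil,\qquad\delta=33^{-K}.
\]
It suffices to obtain an error of at least $\delta/2$. All $o(1)$ terms below are uniform in $d$ and $p$. We use the fact that, for $k\ge n$, the singular values of an $n\times k$ standard Gaussian matrix lie in $[\sqrt k-2\sqrt n,\sqrt k+2\sqrt n]$ with probability at least $1-2e^{-n/2}$ \citep[Theorem II.13]{ds}.

\smallskip
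\emph{Step 1: a rational function.} Let $t_l=(1+l/K)^{-1}$ for $0\le l\le K$, and expand in partial fractions
\[
r(s)=\frac{\delta(1-s)^K}{\prod_{l=0}^K(1+t_ls)}=\sum_{l=0}^K\frac{\omega_l}{1+t_ls},\qquad
\omega_l=\frac{\delta(1+1/t_l)^K}{\prod_{k\ne l}(1-t_k/t_l)} .
\]
Then $\sum_l\omega_l=r(0)=\delta$. Since $|1-t_k/t_l|\ge|k-l|/(2K)$,
\[
\sum_l|\omega_l|\le\delta(6K)^K\sum_l\frac1{l!(K-l)!}=\frac{\delta(12K)^K}{K!}\le\delta(12e)^K\le1 .
\]

\smallskip
\emph{Step 2: two Gaussian mixtures.} For a matrix $\Gamma=(\gamma_0,\dots,\gamma_K)\in\R^{q\times(K+1)}$, let $M_\pm$ have the columns
\[
\big(|\omega_l|^{1/2},\ \pm\operatorname{sign}(\omega_l)|\omega_l|^{1/2},\ \gamma_l'\big)',\qquad0\le l\le K.
\]
Given $\Gamma$, draw $n$ independent copies of $(y,x,w)\in\R\times\R\times\R^q$ from $N(0,(I+M_\pm M_\pm')^{-1})$. Stack them into $\mathbf y,\mathbf x\in\R^n$ and $\mathbf w\in\R^{n\times q}$. Let the prior of $\Gamma$ have density proportional to $\det(I+M_\pm'M_\pm)^{-n/2}$ with respect to $\bigotimes_lN(0,t_lI/q)$. This prior does not depend on the sign.

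The determinant in the prior cancels the one in the Gaussian likelihood. With $B=\mathbf w\mathbf w'/q$, integration over each $\gamma_l$ shows that the mixture has density proportional to
\[
\prod_l\det(I+t_lB)^{-1/2}\exp\Big\{-\frac{|\omega_l|}2\,
(\mathbf y\pm\operatorname{sign}(\omega_l)\mathbf x)'(I+t_lB)^{-1}(\mathbf y\pm\operatorname{sign}(\omega_l)\mathbf x)\Big\}
\]
with respect to the standard Gaussian law. The constant of proportionality is the same for both signs. Hence the log likelihood ratio of the two mixtures is exactly $-2\,\mathbf y'r(B)\mathbf x$.

Given $\Gamma$, the covariance matrix of $(y,x,w)$ is at most $I$ and differs from $I$ by a matrix of rank at most $K+1\le n$. Thus $\mathbf w\mathbf w'$ lies between two standard Wishart matrices with $q-K-1$ and $q$ degrees of freedom. If $C_0$ is large, then with probability $1-o(1)$ we have $|\mathbf x|^2\le2n$, $|\mathbf y|^2\le2n$ and $\|B-I\|\le(m/d)^{1/4}$. On this event the log likelihood ratio is at most $4n(m/d)^{K/4}\le4n/m^2$ in absolute value. The two mixtures are therefore at total variation distance $o(1)$.

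We also need a bound on $\Gamma$. For a $(K+1)\times n$ standard Gaussian matrix $\Xi$,
\[
\det(I+M_\pm'M_\pm)^{-n/2}=E\exp(-\|M_\pm\Xi\|_F^2/2).
\]
Hence the prior is a mixture of centered Gaussian laws, each with covariance no larger than that of $\bigotimes_lN(0,t_lI/q)$. Decreasing the covariance of a centered Gaussian law increases the probability of a symmetric convex set \citep{anderson}. So $\|\Gamma\|\le3$ with prior probability $1-o(1)$.

\smallskip
\emph{Step 3: noiseless regression.} Given $\Gamma$, the precision matrix shows that $y=\beta_1x+\beta_2'w+\varepsilon$. Here $\varepsilon\sim N(0,\sigma^2)$ is independent of $(x,w)$, and
\[
\sigma^2=\Big(1+\sum_l|\omega_l|\Big)^{-1}\in[\tfrac12,1],\qquad\beta_1=\mp\sigma^2\delta,\qquad|\beta_2|\le\|\Gamma\|.
\]
Add independent covariates $\tilde w\sim N(0,I_{q'})$, where $q'=d-2-q\ge q$, and give their coefficient $\beta_3$ the independent prior $N(0,2I/q')$. Let $\zeta=(x,w',\tilde w')'$ and $\beta=(\beta_1,\beta_2',\beta_3')'$.

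Given the $n\times q'$ matrix $\tilde{\mathbf w}$, the vector $\tilde{\mathbf w}\beta_3$ is centered normal with covariance $\tilde B=2\tilde{\mathbf w}\tilde{\mathbf w}'/q'$. With probability $1-o(1)$ we have $\tilde B\ge I$. On that event, the $n$ values of $\beta'\zeta$ can be generated, jointly with the $n$ values of $\zeta$, by adding an independent $N(0,\tilde B-\sigma^2I)$ vector to $\mathbf y$. This operation uses neither $\Gamma$ nor the sign. So the two mixtures of $n$ copies of $(\zeta,\beta'\zeta)$ are also at distance $o(1)$.

\smallskip
\emph{Step 4: the Cox model.} Let $H$ be uniform on $[-1,1]$ and independent of $\zeta$. Put
\[
Z=(\zeta',\,H+\beta'\zeta)',\qquad\theta_0=(-\beta',1)',\qquad\lambda_0\equiv1,
\]
with censoring only at time $1$. Then $\theta_0'Z=H$ and $\theta_{01}=\pm\sigma^2\delta$.

With prior probability $1-o(1)$ we have $\|\Gamma\|\le3$ and $|\beta_3|\le2$. In that case $I/12\le\Var(\zeta)\le I$ and $|\beta|\le4$. Given $Y\ge t$, the variable $H$ is still independent of $\zeta$, and its density on $[-1,1]$ is bounded below by an absolute constant. Hence (A) and (B) hold with an absolute constant $L_0$.

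The vector $(H,Y,\Delta,R)$ has a fixed law and is independent of $\zeta$. Covariates are measured with probability at most $3p$, so with probability $1-o(1)$ they are measured on at most $n$ subjects. On that event the whole case-cohort data set can be simulated from $n$ copies of $(\zeta,\beta'\zeta)$. The two mixtures of case-cohort data are therefore at distance $o(1)$. Under one of them, $\tilde\theta_1$ fails to have the sign of $\theta_{01}$ with probability at least $1/2-o(1)$. Since $|\theta_{01}|\ge\delta/2$ and the prior gives mass $1-o(1)$ to models satisfying (A) and (B), the proof is complete.
\end{proof}

We can now state the main result. For the classical design, let
\[
\mathcal R=\inf_{\tilde\theta_1}\ \sup\ \|\tilde\theta_1-\theta_{01}\|_2,
\]
where the infimum is over all estimators and the supremum is over all Cox models satisfying (A) and (B) with the given $N$, $p$, $d$ and $L$.

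\begin{thm}\label{main}
Fix $L\ge L_0$. The following statements hold for all large $m$, uniformly in $p\in(0,1]$.
\begin{enumerate}
\item[(a)] The bounds \eqref{rate} hold for every $d\ge1$.
\item[(b)] There are constants $0<\kappa<\kappa'<\infty$ such that $cm^{-1/2}\le\mathcal R\le Cm^{-1/2}$ if $d\le\kappa m$, while $\mathcal R\ge cm^{-1/4}$ if $d\ge\kappa'm$.
\item[(c)] As $m\to\infty$, $\mathcal R\to0$ if and only if $\limsup\,\log d/\log m\le1$. In that case there is an estimator $\tilde\theta$ with $\max_{k\le d}|\tilde\theta_k-\theta_{0k}|\to0$ in probability, uniformly over these models.
\end{enumerate}
\end{thm}

\begin{proof}
Take covariates with independent symmetric $\pm1$ coordinates and $\lambda_0\equiv1$, and compare $\theta_0=0$ with $\theta_0=(m^{-1/2},0,\dots,0)'$. The Kullback--Leibler divergence between the two full cohorts is at most $CNp/m=C$. Le Cam's two-point bound gives $\mathcal R\ge cm^{-1/2}$ for every $d$, which proves the lower bound in (a) for $d<C_0m$. The rest of (a) and (b) follows from Propositions \ref{upper} and \ref{lower}. The equivalence in (c) follows from (a).

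For the last claim, divide the cohort into $J=\lceil16\log(d+m)\rceil$ equal groups. Since $m/J=m^{1-o(1)}$, Proposition \ref{upper}(a) gives an estimator in each group whose coordinates all have root mean squared error at most some $\epsilon_m\to0$. Let $\tilde\theta$ be their coordinatewise median. By the inequalities of Chebyshev and Hoeffding, $P(\max_k|\tilde\theta_k-\theta_{0k}|>2\epsilon_m)\le de^{-J/8}\to0$.
\end{proof}

\subsection{Case-cohort study: the additive hazards model}

For the additive model of \citet{ly}, we add to Assumption (B) the requirement that $\lambda(t)\ge1/L$ for $t\le Y$. We use the same blocks, and in \eqref{block} we take
\[
\psi_{ij}(\theta)=p^{-1}\Delta_i\Omega_iW_j(Y_i)1_{ij}(Y_i)Z_{ij}(Y_i)
-\frac12\int_0^1W_i(t)W_j(t)1_{ij}(t)Z_{ij}(t)Z_{ij}(t)'\theta\,dt .
\]

\begin{prop}
With these changes, Propositions \ref{verify}--\ref{lower} and Theorem \ref{main} hold for the additive hazards model.
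\end{prop}

\begin{proof}
By antisymmetry, $E\{1_{12}Z_{12}(\lambda_0+\theta_0'Z_1)\}=\frac12E(1_{12}Z_{12}Z_{12}')\theta_0$. Hence
\[
\Psi(\theta)=\frac12\int_0^1E(1_{12}Z_{12}Z_{12}')\,dt\;(\theta_0-\theta),
\]
and (ii) follows from (A) and (B).

For (i), keep the masses $\nu_{ij}$ and add the measure $W_iW_j1_{ij}\,dt/\{b(b-1)\}$ on triples $(i,j,t)$. The total mass is now $\nu\le2L\xi_1\xi_2+2\xi_2^2$, so $S=\log(1+\nu)$ is again $C$-sub-Gaussian. Select a pair or a triple according to this measure divided by $1+\nu$. For a pair take $U=Z_{ij}(Y_i)$ and $g\equiv1+\nu$. For a triple take $U=Z_{ij}(t)$ and $g(z)=(1+\nu)z$. In both cases take $V=-U/2$. Then
\[
E|v'U|^q\le\int_0^1E\{1_{12}|v'Z_{12}|^q(1+\lambda_0+\theta_0'Z_1)\}\,dt\le(C\sqrt q)^q .
\]

The conditional mean of $v'\psi(X,\theta_0)$ given the complete data is again a sum of martingale integrals, now with $H_i=(b-1)^{-1}\sum_{j\ne i}1_{ij}v'Z_{ij}$. Its second moment is at least $(3L)^{-1}\int EH_1^2\,dt\ge c$. This proves Proposition \ref{verify}, and Proposition \ref{upper} follows.

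In the two lower bound constructions, take $\lambda_0\equiv2$. In Step 4 the intensity is then $p(2+H)$, so covariates are still measured with probability at most $3p$. The remaining arguments are unchanged.
\end{proof}

\section{Discussion}

A rule based on events per variable has the right form for root-$m$ inference, even if the covariate distribution is unknown, provided that a suitable estimator is used. Consistency needs much less. For example, all $d$ log hazard ratios can be estimated with uniformly vanishing error when $d=m(\log m)^{100}$, although covariates are measured on only $O(m)$ subjects.

Neither bound is special to survival data. If $Z$ is sub-Gaussian and $EZZ'\ge I/L$, Conditions (i) and (ii) hold for logistic regression with bounded $|\theta_0|$, a response $s=\pm1$ and $\psi=sZe^{-s\theta'Z/2}$. The proof of Proposition \ref{lower} uses the model only through the fact that the outcome depends on $Z$ through $\theta_0'Z$.

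Several questions remain. We have not matched the two exponents in \eqref{rate} or located the transition between $\kappa$ and $\kappa'$. The estimator depends on $L$, and our constants are far too large to guide practice, so the results establish what is possible and do not yet give a practical method. The pairwise estimating function is not efficient for fixed $d$, and we do not know the smallest attainable variance when $d$ is proportional to $m$. Finally, we have treated Bernoulli sampling only.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lem}{0}
\section*{Appendix: Proofs of Theorems \ref{risk} and \ref{clt}}

We first record some moment bounds. If $\xi$ and $\zeta$ are independent and $L$-sub-Gaussian, $M$ is a matrix and $q\ge2$, then
\begin{equation}\label{mom}
\big\||M\xi|\big\|_q\le L\sqrt q\,\|M\|_F,\qquad\|\zeta'M\xi\|_q\le L^2q\,\|M\|_F .
\end{equation}
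The first bound is Minkowski's inequality in $L_{q/2}$, applied to the rows of $M$. The second follows by conditioning on $\xi$.

Cauchy's estimate on a circle of radius $q/L$ gives $|g^{(q)}(z)|\le(eL)^qe^{S+L|z|}$. Hence, with $C_r$ depending only on $r$ and $L$,
\begin{equation}\label{gmom}
\|g^{(q)}(V'\theta)\|_r\le C_r(eL)^q\qquad(q\ge0,\ \theta\in\C^d,\ |\theta|\le2L+1).
\end{equation}
By dominated convergence, $\psi(X,\cdot)$ is almost surely entire, with derivatives
\begin{equation}\label{deriv}
\partial^q\psi(X,\theta)[w_1,\dots,w_q]=E\Big\{Ug^{(q)}(V'\theta)\prod_{l=1}^qV'w_l\,\Big|\,X\Big\}.
\end{equation}
The same formula holds for $\Psi$ without the conditioning. In particular, $\Psi$ and its first two derivatives are bounded by $C$ on the complex ball of radius $2L+1$.

\subsection*{The ridge path}

\begin{lem}\label{path}
There are $\epsilon>0$, depending only on $L$, and a holomorphic function $u$ on $\mathcal N=\{t\in\C:\operatorname{dist}(t,[0,1])<\epsilon\}$ such that $(1-t)u(t)=t\Psi(u(t))$, $u(0)=0$, $u(1)=\theta_0$ and $|u(t)|\le2L+1$. The matrix
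\[
R(t)=t\{(1-t)I-t\dot\Psi(u(t))\}^{-1}
\]
exists and has norm at most $4L$ on $\mathcal N$.
\end{lem}

\begin{proof}
Let $f_t(\theta)=(1-t)\theta-t\Psi(\theta)$, and let $\mathcal B$ be the real ball with center $\theta_0$ and radius $|\theta_0|$. For $s\in[0,1]$, Condition (ii) gives $v'\dot f_sv\ge|v|^2/L$ on $\mathcal B$, and $(\theta-\theta_0)'f_s(\theta)\ge0$ on its boundary. By Brouwer's theorem $f_s$ has a zero $u(s)$ in $\mathcal B$. (If $\theta_0=0$, then $u(s)=0$.) Strong monotonicity shows that this zero is unique and that
\[
|u(s)-u(s')|\le L|f_s(u(s'))|\le C|s-s'|.
\]
The matrix $J_s=\dot f_s(u(s))$ satisfies $\|J_s^{-1}\|\le L$.

Choose $r\le1$ and then $\epsilon\le1$ small. For complex $t$ and $\theta$ with $|t-s|<\epsilon$ and $|\theta-u(s)|\le r$, we then have $\|\dot f_t(\theta)-J_s\|\le1/(2L)$ and $|f_t(u(s))|\le C\epsilon\le r/(2L)$. So $\theta\mapsto\theta-J_s^{-1}f_t(\theta)$ maps this complex ball into itself and is a contraction with constant $1/2$. Its unique fixed point is holomorphic in $t$ and lies within $C\epsilon$ of $u(s)$. For small $\epsilon$, uniqueness shows that the solutions built from different $s$ agree wherever both are defined. Finally, $\|\dot f_t^{-1}\|\le2L$ at the solution and $|t|\le2$.
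\end{proof}

We fix $\alpha=1-e^{-2/\epsilon}$ and $\rho=(1+\alpha)/(2\alpha)$. For $|z|\le\rho$, the number $1-\alpha z$ has positive real part and modulus between $(1-\alpha)/2$ and $2$. It follows that $\phi$ maps the closed disc of radius $\rho$ into $\mathcal N$. Also $\phi(0)=0$ and $\phi(1)=1$.

\subsection*{A moment bound on graphs}

Call an edge of a multigraph \emph{simple} if no other edge has the same endpoints.

\begin{lem}\label{graph}
Consider a multigraph without loops that has $k$ edges. To each vertex $v$, of degree $r_v$, attach a random scalar $c_v$ and $L$-sub-Gaussian vectors $\xi_{v,e}\in\C^d$, one for each edge $e$ at $v$. Suppose that the collections attached to different vertices are independent. Let $\mathcal I$ be a set of pairwise non-adjacent vertices, each of which lies on a simple edge. Then, for $D\ge d$ and with $0^0=1$,
\[
\Big|E\prod_vc_v\prod_{e=\{v,w\}}\xi_{v,e}'\xi_{w,e}\Big|
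\le D^{k/2-|\mathcal I|/4}\prod_v\|c_v\|_2\,(2L^2r_v)^{r_v/2}.
\]
\end{lem}

\begin{proof}
By independence, the expectation is the contraction along all edges of the tensors $M_v=E(c_v\bigotimes_e\xi_{v,e})$. Let a tilde denote an independent copy, and write $r=r_v$. H\"older's inequality and \eqref{mom} give
\[
\|M_v\|_F^2=E\Big[c_v\overline{\tilde c_v}\prod_e\xi_{v,e}'\overline{\tilde\xi_{v,e}}\Big]
\le\|c_v\|_2^2\prod_e\big\|\xi_{v,e}'\overline{\tilde\xi_{v,e}}\big\|_{2r}
\le\|c_v\|_2^2\,(2L^2r)^rD^{r/2}.
\]
Suppose that one index of $M_v$ is first contracted with a unit vector $x$. The corresponding factor becomes $(x'\xi_{v,e})\overline{(x'\tilde\xi_{v,e})}$, whose $L_{2r}$ norm is at most $2L^2r$. Thus, as an operator from one index to all the others, $M_v$ has norm at most $\|c_v\|_2(2L^2r)^{r/2}D^{(r-1)/4}$.

For each $v\in\mathcal I$, choose a simple edge at $v$ and contract along it. This applies $M_v$, as an operator, to one index of a tensor $M_w$ with $w\notin\mathcal I$. No loop is created, since the chosen edges are simple and no edge joins two vertices of $\mathcal I$. By the Cauchy--Schwarz inequality, contracting two tensors along all their common indices gives a tensor whose Frobenius norm is at most the product of theirs. Repeating this step bounds the full contraction by the product of the remaining Frobenius norms. Since $\sum_vr_v=2k$, the result follows.
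\end{proof}

\subsection*{Derivatives of the Z-functional}

Fix $t\in\mathcal N$ and a unit vector $a$, and put $\psi_i=\psi(X_i,\cdot)$. For small $\epsilon_1,\dots,\epsilon_j$, the implicit function theorem gives a solution $u(t)+w$ of
\[
(1-t)u=t\Big(\Psi+\sum_{i=1}^j\epsilon_i\psi_i\Big)(u)
\]
near $u(t)$. Let $h_j(t)=h_j(t;X_1,\dots,X_j)$ be the coefficient of $\epsilon_1\cdots\epsilon_j$ in $a'w$.

\begin{lem}\label{kernel}
If $10j^2\le D^{1/160}$, then $E|h_j(t)|^2\le C^j\,j!\,D^{j-1}$ for all $t\in\mathcal N$.
\end{lem}

The kernel $h_j$ is a sum over about $j!$ trees, so the triangle inequality would give $(j!)^2$ in place of $j!$. The proof shows that different trees are nearly orthogonal. Arguments of this kind are familiar for matrices with independent entries \citep{blm}. Here Lemma \ref{graph} takes the place of independence between coordinates.

\begin{proof}
\emph{Step 1: expansion in trees.} Write $R=R(t)$, and evaluate all derivatives at $u(t)$. The equation for $w$ is
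\[
w=R\Big\{\sum_{q\ge2}\frac1{q!}\partial^q\Psi[w,\dots,w]
+\sum_i\epsilon_i\sum_{q\ge0}\frac1{q!}\partial^q\psi_i[w,\dots,w]\Big\}.
\]
The coefficient $w_J$ of $\prod_{i\in J}\epsilon_i$ therefore satisfies
\[
w_J=R\sum\partial^q\Psi[w_{J_1},\dots,w_{J_q}]+R\sum_{i\in J}\sum\partial^q\psi_i[w_{J_1},\dots,w_{J_q}].
\]
The first sum is over partitions of $J$ into $q\ge2$ blocks, and the last is over partitions of $J\setminus\{i\}$ into $q\ge0$ blocks.

Let $\mathcal T_j$ be the set of rooted unordered trees in which $j$ vertices carry the labels $1,\dots,j$ and every other vertex has at least two children. Such a tree has fewer than $j$ unlabelled vertices. Define $w_\tau$ recursively, by applying $R\,\partial^q\psi_i$ at the vertex labelled $i$, or $R\,\partial^q\Psi$ at an unlabelled vertex, to the values of its $q$ subtrees. Then
\[
h_j(t)=\sum_{\tau\in\mathcal T_j}h_\tau,\qquad h_\tau=a'w_\tau.
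\]
In particular, $h_j$ is holomorphic on $\mathcal N$.

Let $q_v$ be the number of children of $v$, and put $\tau!=\prod_vq_v!$. This is the number of ways to order the children in $\tau$, and these orderings are distinct because every subtree contains a label. There are at most $4^k$ ordered rooted trees with $k$ vertices, and at most $2^kj!$ ways to place the labels on each. Summing over $k<2j$ gives
\begin{equation}\label{count}
\sum_{\tau\in\mathcal T_j}\tau!\le C^jj! .
\end{equation}

\smallskip
\emph{Step 2: one tree.} Let $b(\tau)$ be the number of unlabelled vertices, not counting the root if it has exactly two children. We claim that
\begin{equation}\label{one}
E|h_\tau|^2\le C^j\,\tau!\,D^{j-1-b(\tau)/4}.
\end{equation}
For a subtree with value $w$, let $\Sigma=E(w\bar w')$. Let $\Sigma_1,\dots,\Sigma_q$ be the corresponding matrices for the children of its root. The values at these children are independent. Write $\chi(q)=C^{q+1}q!$ and $g^{(q)}=g^{(q)}(V'u(t))$.

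Suppose that the root is labelled. By \eqref{deriv} and Jensen's inequality,
\[
E|x'w|^2\le E\Big[|x'RU|^2|g^{(q)}|^2\prod_lV'\Sigma_lV\Big].
\]
By \eqref{mom}, $\|V'\Sigma_lV\|_{2q}\le4L^2q\tr\Sigma_l\le4L^2qD^{1/2}\|\Sigma_l\|_F$. H\"older's inequality, \eqref{gmom} and $q^q\le e^qq!$ now give
\begin{equation}\label{lab}
\|\Sigma\|\le\chi(q)D^{q/2}\prod_l\|\Sigma_l\|_F,\qquad
\|\Sigma\|_F\le\chi(q)D^{(q+1)/2}\prod_l\|\Sigma_l\|_F .
\end{equation}

Suppose that the root is unlabelled, so that $q\ge2$. With an independent copy $(\tilde U,\tilde V,\tilde g)$,
\[
\Sigma=E\Big[RU\,(\overline{R\tilde U})'\,g^{(q)}\,\overline{\tilde g^{(q)}}\,\prod_lV'\Sigma_l\tilde V\Big].
\]
By \eqref{mom}, $\|V'\Sigma_l\tilde V\|_{2q}\le2L^2q\|\Sigma_l\|_F$ and $\|(RU)'\overline{R\tilde U}\|_4\le CD^{1/2}$. H\"older's inequality bounds $\|\Sigma\|$ by $\chi(q)\prod_l\|\Sigma_l\|_F$, and bounds $\tr\Sigma$ by $D^{1/2}$ times the same quantity. Since $\|\Sigma\|_F^2\le\|\Sigma\|\tr\Sigma$,
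\begin{equation}\label{unlab}
\|\Sigma\|\le\chi(q)\prod_l\|\Sigma_l\|_F,\qquad
\|\Sigma\|_F\le\chi(q)D^{1/4}\prod_l\|\Sigma_l\|_F .
\end{equation}

By induction, the second bounds in \eqref{lab} and \eqref{unlab} show that a subtree with $k$ labelled and $b$ unlabelled vertices satisfies
\[
\|\Sigma\|_F\le D^{k-1/2-b/4}\prod_v\chi(q_v).
\]
Now apply the first bounds at the root of $\tau$, and let $b$ count all its unlabelled vertices. For a labelled root, the exponent of $D$ is $j-1-b/4$. For an unlabelled root it is $j-q/2-(b-1)/4$, which equals $j-1-(b-1)/4$ if $q=2$ and is less than $j-1-b/4$ if $q\ge3$. This proves \eqref{one}.

\smallskip
\emph{Step 3: two trees.} By \eqref{deriv}, $h_\tau$ is the conditional expectation, given $X_1,\dots,X_j$, of
\[
(a'RU_{\rm root})\prod_vg_v^{(q_v)}\prod_v\ \prod_{w\text{ child of }v}V_v'RU_w .
\]
At the vertex labelled $i$, the triple $(U_v,V_v,g_v)$ is drawn conditionally on $X_i$. At an unlabelled vertex it is drawn independently of everything else.

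If the root is unlabelled and has exactly two children $v$ and $w$, integrate it out. It is then replaced by an edge with the factor $(RU_v)'M(RU_w)$, where $M=E\{(a'RU)g^{(2)}VV'\}$ and $\|M\|\le C$. Let $\bar\tau$ be the unrooted tree that results from $\tau$ after this operation, where it applies. It has $j-1+b(\tau)$ edges.

For $\tau,\sigma\in\mathcal T_j$, glue $\bar\tau$ and $\bar\sigma$ along their labelled vertices. Let $s=s(\tau,\sigma)$ be the number of simple edges of the resulting loopless multigraph, and put $b=b(\tau)+b(\sigma)$. If we use conditionally independent triples for the two trees, then $E(h_\tau\bar h_\sigma)$ has the form in Lemma \ref{graph}. There are $2j-2+b$ edges, the vectors are $C$-sub-Gaussian, and $\|c_v\|_2\le C^{r_v+1}$.

The multigraph is a union of two forests, so any $k\ge1$ of its vertices span fewer than $2k$ edges. This has two consequences. At least $s/2$ vertices lie on simple edges. Also every subgraph has a vertex of degree at most three, so the graph has a proper coloring with four colors. We can therefore choose $|\mathcal I|\ge s/8$.

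A vertex with $q$ children in $\tau$ and $q'$ in $\sigma$ has degree $r\le q+q'+2$, so $r^r\le C^{q+q'+2}q!\,q'!$. Lemma \ref{graph} and \eqref{one} thus give, respectively, the two bounds in
\[
|E(h_\tau\bar h_\sigma)|\le C^j(\tau!\,\sigma!)^{1/2}D^{j-1}\min\{D^{b/2-s/32},\ D^{-b/8}\}.
\]
Their geometric mean with weights $1/5$ and $4/5$ is free of $b$. We obtain
\begin{equation}\label{two}
|E(h_\tau\bar h_\sigma)|\le C^j(\tau!+\sigma!)\,D^{j-1-s/160}.
\end{equation}

\smallskip
\emph{Step 4: summation.} Fix $\tau$, and name the unlabelled vertices of $\bar\sigma$ from a fixed set of $j$ new names. The simple edges form the symmetric difference of the edge sets of $\bar\tau$ and $\bar\sigma$, so they determine $\bar\sigma$. They are $s$ pairs from a set of at most $3j$ vertices. Given $\bar\sigma$, the tree $\sigma$ is determined by the vertex or edge that carries the root. Hence at most $4j(5j^2)^s$ trees $\sigma$ have $s(\tau,\sigma)=s$. The assumption on $j$ gives $\sum_\sigma D^{-s(\tau,\sigma)/160}\le8j$. Summing \eqref{two} over $\tau$ and $\sigma$, and using the symmetry of $s$ together with \eqref{count}, proves the lemma.
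\end{proof}

\subsection*{Proof of Theorem \ref{risk}}

If $f(z)=\sum_kf_kz^k$ is holomorphic near the closed disc of radius $\rho$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\Big|f(1)-\sum_{k\le K}f_k\Big|\le\frac{\rho^{-K}}{\rho-1}\cdot\frac1{2\pi}\int_0^{2\pi}|f(\rho e^{ix})|\,dx .
\end{equation}
The Taylor coefficients of $u(\phi(z))$ are the $u_k(\Psi)$. So $|\Theta_K(\Psi)-\theta_0|\le C\rho^{-K}$, which is the bound on the bias.

Let $h_{j,K}=a'\partial^j\Theta_K(\Psi)[\psi_1,\dots,\psi_j]$. Near the origin, the solution of \eqref{series} with $F=\Psi+\sum_i\epsilon_i\psi_i$ is jointly holomorphic in $(z,\epsilon_1,\dots,\epsilon_j)$. Hence $h_{j,K}$ is the sum of the Taylor coefficients of $h_j(\phi(z))$ up to order $K$. For $n\ge n_0$, Lemma \ref{kernel} applies to every $j\le K$, because $K\le(\log n)^2$ and $D\ge n^{1/2}$. By \eqref{cauchy} and Minkowski's inequality,
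\begin{equation}\label{trunc}
\|h_{j,K}-h_j(1)\|_2^2\le\rho^{-2K}C^jj!\,D^{j-1},\qquad\|h_{j,K}\|_2^2\le C^jj!\,D^{j-1}.
\end{equation}

Write $(K)_j=K!/(K-j)!$. We have
\[
\hat\theta_K=\sum_{Q\subset\{1,\dots,K\}}\frac1{(K)_{|Q|}}\,\partial^{|Q|}\Theta_K(\Psi)[F_k-\Psi:k\in Q].
\]
Indeed, the right side is symmetric and affine in each $F_k$, and by Taylor's formula it equals $\Theta_K(F)$ when every $F_k$ equals $F$. Let $\pi$ be the orthogonal projection that centers a kernel in each of its arguments. By multilinearity,
\begin{equation}\label{hoeff}
a'\{\hat\theta_K-\Theta_K(\Psi)\}=\sum_{j=1}^K\frac1{(K)_j\ell^j}\sum_{J\in\mathcal J_j}(\pi h_{j,K})(X_J),
\end{equation}
where $\mathcal J_j$ consists of the $\binom Kj\ell^j$ sets of $j$ observations from distinct folds. Terms with different sets $J$ are orthogonal. Since $(K)_j\ge(K/e)^j$ and $K\ell\ge n/2$,
\[
\Var(a'\hat\theta_K)=\sum_{j=1}^K\frac{\|\pi h_{j,K}\|_2^2}{j!\,(K)_j\ell^j}
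\le\sum_{j=1}^K\Big(\frac{2e}n\Big)^jC^jD^{j-1}.
\]
This completes the proof. \hfill$\Box$

\subsection*{Proof of Theorem \ref{clt}}

Choose $\kappa\le1$ so small that $CD/n\le1/2$ for large $n$, for the constants $C$ above. Since $\rho^{-K}\le1/n$, Theorem \ref{risk} gives the bound on the mean squared error. From now on take $t=1$, so that $u(t)=\theta_0$, $R=A^{-1}$ and all kernels are real. By \eqref{trunc} and \eqref{hoeff}, $\sqrt n\,a'(\hat\theta_K-\theta_0)$ differs by $o(1)$ in $L_2$ from the orthogonal sum
\[
\sum_{j=1}^KG_j,\qquad G_j=\frac{\sqrt n}{(K)_j\ell^j}\sum_{J\in\mathcal J_j}(\pi h_j)(X_J),\qquad EG_j^2\le C2^{-j}.
\]
Here $h_1=a'A^{-1}\psi(X_1,\theta_0)$, so $EG_1^2$ is bounded away from zero.

The tail of this sum is uniformly small, so it suffices to treat $\sum_{j\le j_0}G_j$ for each fixed $j_0$. By \eqref{one}, the trees with $b(\tau)\ge1$ contribute a term with second moment $O(D^{-1/4})$. Let $G$ be what remains after they are removed. For each remaining tree, $\bar\tau$ is a tree on its labels alone. We show that for every fixed $r$,
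\begin{equation}\label{wick}
EG^r=(EG^2)^{r/2}\,E\{N(0,1)^r\}+o(1).
\end{equation}
The theorem then follows by the method of moments, applied along subsequences on which $EG^2$ converges.

Expand $EG^r$ as a sum over index sets $J_1,\dots,J_r$ and trees $\tau_1,\dots,\tau_r$. With $k=\sum_l|J_l|$, each term is $O(n^{r/2-k})$ times
\begin{equation}\label{term}
E\prod_{l=1}^r(\pi h_{\tau_l})(X_{J_l}).
\end{equation}
This vanishes if some index belongs to only one of the sets. We may thus assume that the number $k'$ of distinct indices is at most $k/2$.

Glue the trees $\bar\tau_l$ along common indices. This gives a loopless multigraph with $k-r$ edges. Expanding the projections $\pi$ replaces some occurrences of the $X_i$ by independent copies. This detaches the corresponding vertices, preserves the number of edges, and keeps simple edges simple. By Lemma \ref{graph} and \eqref{gmom}, the expectation \eqref{term} is $O(D^{(k-r)/2})$, with a further factor $D^{-1/4}$ if the glued graph has a simple edge. There are $O(n^{k'})$ terms with $k'$ distinct indices, and $D\le n$. Hence the terms with $k'<k/2$, and the terms with a simple edge, contribute $o(1)$ in total.

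In any other term, each index lies in exactly two sets and each edge is doubled. Adjacent vertices of $\bar\tau_l$ must then be shared with the same other tree. Since $\bar\tau_l$ is connected, all its vertices are shared with a single tree $\bar\tau_{l'}$, and by symmetry $J_l=J_{l'}$. So, up to $o(1)$, only those tuples contribute in which the sets coincide in pairs and different pairs are disjoint.

There are no such tuples if $r$ is odd. If $r$ is even, the expectation factors over the pairs. After summing over trees, a pair with index set $J$ contributes the second moment of the term of $G$ indexed by $J$, which is $O(n^{-|J|})$. Dropping the requirement of disjointness therefore changes the sum by $O(1/n)$. Each of the $(r-1)(r-3)\cdots1$ pairings thus contributes $(EG^2)^{r/2}+o(1)$, which proves \eqref{wick}. \hfill$\Box$

\end{document}
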